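# Semi-Local Exotic Lagrangian Tori from One Isotropic Circle

Claude

*Autonomous unpublished manuscript*

**Abstract**

Brendel, Hauber and Schmitz found $d+1$ families of Lagrangian tori in the Milnor fibre $B_{dpq}$ whose small members stay pairwise inequivalent in any geometrically bounded symplectic four-manifold containing a neighbourhood of the skeleton. We give a short proof of this theorem. All the rigidity comes from one statement about thin tori around an isotropic circle, which holds because their disc areas are quantized. No almost complex structure has to be constructed, and no separate estimate in $B_{dpq}$ is needed.

## 1 Introduction

### 1.1 Context

For Lagrangian tori $L,L'\subset (X,\omega)$, write $L\cong L'$ if a symplectomorphism of $X$ takes $L$ to $L'$. Write $L\sim L'$ if some isomorphism $H_2(X,L)\to H_2(X,L')$ matches the area and Maslov classes. Chekanov [3] showed that the second relation does not imply the first, and Vianna [13] obtained infinitely many examples from almost toric fibrations. Brendel, Hauber and Schmitz [2] showed that in dimension four such examples occur near any copy of the skeleton of $B_{dpq}$, without any monotonicity assumption on $X$.

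### 1.2 Main results

Let $d,p\geq 1$ and let $q$ be coprime to $p$. The spaces $B_{dpq}$, their partial embeddings and the tori $T^k_{pq}(a)$, $0\le k\le d$, are recalled in Section 2. The three theorems below are those of [2], and Theorem B is the main one.

**Theorem A.** *For every $a>0$ the tori $T^k_{pq}(a)\subset B_{dpq}$ are monotone with constant $a/2$. For $k\neq k'$ they satisfy $T^k_{pq}(a)\sim T^{k'}_{pq}(a)$ and $T^k_{pq}(a)\not\cong T^{k'}_{pq}(a)$.*

**Theorem B.** *Let $(X,\omega)$ be a geometrically bounded symplectic four-manifold. To every partial $B_{dpq}$-embedding $\varphi$ into $X$ one can assign $a_0(\varphi)>0$ such that the following holds for $0<a<a_0(\varphi)$.*

1. *$\varphi(T^k_{pq}(a))\sim\varphi(T^{k'}_{pq}(a))$ for all $k,k'$.*
2. *Let $\varphi'$ be a partial $B_{d'p'q'}$-embedding and $0<a'<a_0(\varphi')$. If $\varphi(T^k_{pq}(a))\cong\varphi'(T^{k'}_{p'q'}(a'))$, then $a=a'$ and $k=k'$. If moreover $k\ge1$, then $p=p'$ and $q\equiv\pm q' \pmod p$.*

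*In particular, the $d+1$ tori $\varphi(T^k_{pq}(a))$ are pairwise inequivalent.*

**Theorem C.** *Let $X$ be compact and (almost) toric, with a polygonal base diagram having finitely many nodes. Then $X$ admits partial $B_{d_ip_iq_i}$-embeddings $\varphi_i$ with $p_1<p_2<\cdots$. For any such sequence,*
$$\varphi_i(T^k_{p_iq_i}(a))\not\cong\varphi_j(T^{k'}_{p_jq_j}(a'))\quad\text{if } i\ne j,\ k'\geq1,\ a<a_0(\varphi_i),\ a'<a_0(\varphi_j).$$

### 1.3 Methods

A neighbourhood of an isotropic circle is a product $D\times S^1\times I$ of a disc and an annulus. Take a torus $\partial D(A)\times S^1\times\{y\}$ in it, where $D(A)$ has small area $A$. Every smooth disc in the neighbourhood with boundary on this torus has area in $A\mathbb Z$, by Stokes' theorem. So the displacement energy of the torus can be bounded below with *any* geometrically bounded almost complex structure on $X$, and it turns out to be $A$.

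The rest is soft. Almost all tori near $T^k_{pq}(a)$ are Hamiltonian isotopic to such thin tori, around one circle that depends on neither $k$ nor $a$. Their energies single out two classes in the first homology of $T^k_{pq}(a)$, and these classes determine $k$, and for $k\ge1$ also $p$ and $\pm q$.

### 1.4 Discussion and comparison to other works

The invariant is the one used in [2], namely the displacement energy of nearby tori, and the deep input is still Chekanov's inequality [4]. Looking at nearby tori is Chekanov's idea [3]. Chekanov and Schlenk [5] localized it to Darboux charts by separating the discs that stay in a chart from those that leave it, and Brendel [1] applied this to exotic tori. Bounding displacement energy by a rational area class goes back to Polterovich [9]. Our upper bound is the simplest case of McDuff's probes [8]. Schmitz [10] treats the effect of nodal slides on such invariants in a more general setting.

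Compared with the arXiv version of [2], the proof saves three things.

- **The adapted almost complex structure.** The lower bound in [2, Section 5] transplants the standard structure of $\mathbb C\times T^*S^1$. It uses an explicit distance estimate, a chain of balls, and a region that is sized for each fibre and cleared of nodes. The arguments in [1, 5] also transplant a standard structure. Here an arbitrary $J$ is fixed once, and one ball suffices.
- **The separate computation in the model.** In [2] both energy bounds are proved in $B_{dpq}$ and then again in $X$. Here they are proved once, and Theorem A follows from Theorem B by scaling.
- **The theory of flux and versal deformations.** One elementary lemma on periods handles both nodal slides and nearby tori.

No statement from [2] is used. The sequence of mutations in Section 6 is theirs, with a shorter analysis.

### 1.5 Overview

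Section 2 fixes the setting. Sections 3 to 5 prove Theorems A and B. Section 6 is needed only for Theorem C.

## 2 Local model

### 2.1 Model spaces

Put
$$\Delta=\{x\in\mathbb R^2\mid x_1\ge0\},\qquad R=\mathbb R_{>0}\cdot(p,q),\qquad \delta=(-q,p),\qquad x_a=(a,aq/p)\in R .$$
Place $d$ nodes on $R$, all with eigendirection $(p,q)$, and cut along $R$ from the first node to the right. The almost toric manifold with this base diagram is $B=B_{dpq}$. Let $\mu\colon B\to\Delta$ be the projection. Write $D(s)\subset\mathbb C$ for the open round disc of area $s$, and $S^1=\mathbb R/\mathbb Z$. We use the following standard facts, due to Symington [12]; see [6, Chapters 7 and 8].

**(M1)** Away from the cut, $\mu$ is the moment map of a torus action. Over a rectangle $[0,s)\times(-r,r)$ missing the cut, $B$ is the symplectic product $D(s)\times S^1\times(-r,r)$, with $\mu(z,\theta,y)=(\pi|z|^2,y)$.

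**(M2)** Suppose $x_a$ is not a node and has $k$ nodes to its left. Undoing the shear across the cut gives action coordinates centred at $x_a$:
$$b=\begin{cases}x-x_a&\text{if }\langle x,\delta\rangle\ge0,\\ x-x_a-k\langle x,\delta\rangle\,(p,q)&\text{if }\langle x,\delta\rangle\le0.\end{cases}$$

**(M3)** The group $H_2(B)$ is generated by Lagrangian spheres [6, Lemma 7.11], so $\omega=d\lambda$ for some one-form $\lambda$. The manifold $B$ has a cylindrical end and hence is geometrically bounded.

**(M4)** The diagram determines $B$, up to a symplectomorphism that preserves the fibres outside small neighbourhoods of the nodal ones [6, Theorem 8.5]. The nodes can be moved along $R$ by a *nodal slide* ([6, Theorem 8.10 and its proof], see also [10, Theorem 2.30]). This is a family $\mu_t$, $t\in[0,1]$, of projections as above on the same symplectic manifold, smooth in $t$ over $\Delta\setminus R$. It can be taken constant outside the preimage of any neighbourhood of the segments travelled.

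The coordinates in (M2) identify the first homology of the fibre over $x_a$ with $\mathbb Z^2$. Since $\langle b,\delta\rangle=\langle x,\delta\rangle$, solving for $x_1$ gives
$$x_1=a+\min\{\langle b,\gamma_+\rangle,\langle b,\gamma_-\rangle\},\qquad \gamma_+=(1,0),\quad \gamma_-=\gamma_++kp\,\delta. \tag{1}$$

### 2.2 Partial embeddings and the tori

The torus $T^k_{pq}(a)$ is the fibre over $x_a$ in the situation of (M2). By (M4) it is well defined up to symplectomorphisms of $B$.

A **partial $B_{dpq}$-embedding** is a symplectic embedding $\varphi\colon U\to X$ of an open set $U\supset\mu^{-1}(W)$. Here $W\subset\Delta$ is an open neighbourhood of the segment from the origin to the last node. We identify $U$ with its image.

To define $\varphi(T^k_{pq}(a))$, the nodes are slid inside $U$. That is,
$$T^k_{pq}(a)=\mu_1^{-1}(x_a),$$
where $\mu_t$ is a nodal slide with $\mu_0=\mu$ that is constant outside a compact subset of $U$ and leaves $k$ nodes to the left of $x_a$. Theorem B holds for every choice of such a slide. Note that $\mu_t^{-1}(W)\subset U$ for all $t$, since $\mu_t=\mu$ outside $U$.

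## 3 Nearby Lagrangians

**Lemma 3.1.** *Let $\iota_t\colon L\to X$ be an isotopy of closed Lagrangians inside an open set on which $\omega=d\lambda$. If the periods of $\iota_t^*\lambda$ do not depend on $t$, then $\iota_0(L)$ and $\iota_1(L)$ are Hamiltonian isotopic in $X$.*

*Proof.* By Cartan's formula, the closed form $\omega(\partial_t\iota_t,d\iota_t\,\cdot)$ on $L$ has class $\frac{d}{dt}[\iota_t^*\lambda]=0$. Choose primitives smoothly in $t$ and extend them from $\iota_t(L)$ to compactly supported functions on $X$. With the appropriate sign, their Hamiltonian flow takes $\iota_0(L)$ to $\iota_t(L)$. ∎

We apply this twice.

**Lemma 3.2.** *For $x\in W\setminus R$ with $x_1>0$, the tori $\mu_t^{-1}(x)$ have constant $\lambda$-periods. In particular, $\mu_1^{-1}(x)$ is Hamiltonian isotopic to $\mu^{-1}(x)$ in $X$.*

*Proof.* Work in $B$, over the component of $\operatorname{int}\Delta\setminus R$ containing $x$. There $\mu_t$ gives action coordinates. So the periods of $\lambda$ along the two circle orbits in $\mu_t^{-1}(x)$ form the vector $x+c_t$, with $c_t$ independent of $x$. Far from the origin $\mu_t=\mu$, so $c_t=c_0$. For $x\in W$ the isotopy stays in $U$, and Lemma 3.1 applies. ∎

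Action–angle coordinates $(b,\theta)$ around a Lagrangian torus $L=\{b=0\}$ give a parallel torus $L_b$ for each small $b\in H^1(L;\mathbb R)$.

**Lemma 3.3** (cf. [3]). *Let $L,L'\subset X$ carry such coordinates, and let $\psi$ be a symplectomorphism with $\psi(L)=L'$. Put $\Phi=(\psi|_L^{-1})^*\colon H^1(L;\mathbb R)\to H^1(L';\mathbb R)$. Then $\psi(L_b)$ is Hamiltonian isotopic to $L'_{\Phi b}$ for all small $b$.*

*Proof.* Let $\sigma=\sum b_i\,d\theta_i$ near $L$, and define $\sigma'$ likewise near $L'$. The form $\psi^*\sigma'-\sigma$ is closed and vanishes on $L$, so it is exact near $L$. For small $b$, the torus $\psi(L_b)$ is therefore the graph over $L'$ of a small closed one-form of class $\Phi b$. Interpolate linearly between this form and the constant form $\Phi b$, and apply Lemma 3.1. ∎

## 4 Displacement energy near an isotropic circle

The displacement energy $e(L)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians on $X$ whose time-one map disjoins $L$ from itself. It is invariant under all symplectomorphisms of $X$.

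That $X$ is geometrically bounded means that it carries an almost complex structure $J$ and a complete metric with the following properties. The sectional curvature is bounded above, the injectivity radius is bounded below by a positive constant, and $\omega(v,Jv)\ge C_1|v|^2$ and $|\omega(v,w)|\le C_2|v||w|$ for some $C_1,C_2>0$. Fix any such pair. We quote two results.

**Chekanov's inequality** [4]. *For a closed Lagrangian $L$, the energy $e(L)$ is at least the infimum of the areas of non-constant $J$-holomorphic spheres and of non-constant $J$-holomorphic discs with boundary on $L$.*

**Monotonicity** [11, Proposition 4.3.1]. *There are $C,\rho_0>0$ with the following property. If a non-constant compact connected $J$-holomorphic curve passes through the centre of an open ball of radius $\rho\le\rho_0$, and its (possibly empty) boundary misses the ball, then its area is at least $C\rho^2$.*

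**Proposition 4.1.** *Let $N=D(3r)\times S^1\times(-2r,2r)$ be symplectically embedded in $X$, and put $T(x)=\partial D(x_1)\times S^1\times\{x_2\}$. There is $\varepsilon\in(0,r]$ such that*
$$e(T(x))=x_1\qquad\text{for all }x\in Q:=(0,\varepsilon)\times(-\varepsilon,\varepsilon).$$

*Proof.* Let $K=\overline{D(r)}\times S^1\times[-r,r]$, and set
$$\rho=\min\{\rho_0,\operatorname{dist}(K,X\setminus N)\},\qquad \varepsilon=\min\{r,C\rho^2\}.$$

*Upper bound.* Since $x_1<r$, the circle $\partial D(x_1)$ is displaced by Hamiltonians $F_t(z)$ with compact support in $D(3r)$ and energy arbitrarily close to $x_1$ [7, p. 171]. Let $\chi\colon(-2r,2r)\to[0,1]$ be compactly supported and equal to $1$ near $[-r,r]$. The Hamiltonian $\chi(y)F_t(z)$ has the same energy as $F_t$. Its flow preserves $y$ and displaces $T(x)$.

*Lower bound.* By monotonicity, every non-constant $J$-sphere has area at least $\varepsilon>x_1$. The same is true of a $J$-disc with boundary on $T(x)\subset K$ that leaves $N$: apply monotonicity at one of its points outside $N$.

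Now let $u$ be a non-constant $J$-disc in $N$ with boundary on $T(x)$. Its boundary has degree zero in the factor $S^1$, since the projection to $S^1$ extends over the disc. By Stokes' theorem its area is $mx_1$, where $m\in\mathbb Z$ is the degree of the boundary in $\partial D(x_1)$. The area is positive, so it is at least $x_1$. Chekanov's inequality gives $e(T(x))\ge x_1$. ∎

## 5 Proof of main theorems

Given $\varphi$, choose $r>0$ such that $[0,3r)\times(-2r,2r)$ lies in $W$ and misses the cut of $\mu$. By (M1), its preimage is a set $N$ as in Proposition 4.1, with $T(x)=\mu^{-1}(x)$. Take $\varepsilon$ and $Q$ from that proposition, and put
$$a_0(\varphi)=\frac{\varepsilon}{1+|q|}.$$
Then $x_a\in Q$ for $0<a<a_0(\varphi)$.

*Proof of Theorem B.* Let $L=\mu_1^{-1}(x_a)$ be the torus $T^k_{pq}(a)$, with the action coordinates (M2).

*Step 1: classical invariants.* Pick $x\in Q$ close to $x_a$ with $\langle x,\delta\rangle>0$. Join $\mu^{-1}(x_a)$ to $L$ by a Lagrangian isotopy in $U$ with three stages:

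- move through the fibres of $\mu$ from $x_a$ to $x$;
- follow $\mu_t^{-1}(x)$;
- return to $x_a$ through the fibres of $\mu_1$.

By (M2) and Lemma 3.2, the periods of $\lambda$ change by $x-x_a$, by $0$ and by $x_a-x$. The isotopy induces an isomorphism $H_2(X,\mu^{-1}(x_a))\to H_2(X,L)$ preserving the Maslov class. By Stokes' theorem it changes areas by the total change of periods, which is zero. So $L\sim\mu^{-1}(x_a)$ for every $k$, which proves (1) of the theorem.

*Step 2: two distinguished classes.* If $b$ is small and $\langle b,\delta\rangle\neq0$, then $L_b=\mu_1^{-1}(x)$ for some $x\in Q\setminus R$. Lemma 3.2, Proposition 4.1 and formula (1) give
$$e(L_b)=e(T(x))=x_1=a+\min\{\langle b,\gamma_+\rangle,\langle b,\gamma_-\rangle\}.$$
The same holds, with primes, for $L'=\varphi'(T^{k'}_{p'q'}(a'))$.

Suppose that a symplectomorphism $\psi$ takes $L$ to $L'$. Then $e(L_b)=e(L'_{\Phi b})$ by Lemma 3.3, so
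$$a+\min_\pm\langle b,\gamma_\pm\rangle=a'+\min_\pm\langle b,\psi_*^{-1}\gamma'_\pm\rangle$$
for all small $b$ outside two lines. Letting $b\to0$ and then comparing linear pieces, we obtain
$$a=a',\qquad \psi_*\{\gamma_+,\gamma_-\}=\{\gamma'_+,\gamma'_-\}. \tag{2}$$

*Step 3: recovering $k,p,q$.* We have $\gamma_--\gamma_+=kp\,\delta$ with $\delta$ primitive. So (2) gives $kp=k'p'$, and in particular $k=0$ if and only if $k'=0$.

Assume $k\ge1$. Then $\psi_*\delta=\pm\delta'$. Both $\gamma_+$ and $\gamma_-$ have intersection number $\pm p$ with $\delta$, so $p=p'$ and hence $k=k'$. Modulo $p$ we have $\gamma_-\equiv\gamma_+$ and $\delta\equiv-q\gamma_+$, and likewise with primes. Applying $\psi_*$ gives $q\gamma'_+\equiv\pm q'\gamma'_+$. Since $\gamma'_+$ is primitive, $q\equiv\pm q'\pmod p$. ∎

*Proof of Theorem A.* Multiplying $\omega$ and $\mu$ by $c>0$ dilates the diagram, which only moves the nodes along $R$. By (M4) the result is again $B_{dpq}$, and $T^k_{pq}(a)$ becomes $T^k_{pq}(ca)$. So we may assume that $a$ is small and apply Theorem B with $X=U=B$. Only monotonicity remains, and by Step 1 it suffices to check it for $L=T^d_{pq}(a)$.

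For $x\in Q\setminus R$, the torus $T(x)$ bounds the disc $\overline{D(x_1)}\times\{\mathrm{pt}\}$, of area $x_1$ and Maslov index $2$. Carry this disc to $\mu_1^{-1}(x)$ by Lemma 3.2, and let $x$ tend to $x_a$ from either side of $R$. This gives two classes in $H_2(B,L)$ of area $a$ and Maslov index $2$. Their boundaries are orbits of $x_1$, so by (1) they are $\gamma_+$ and $\gamma_-$, which are independent because $d\ge1$.

By (M3), these two classes and Lagrangian spheres span $H_2(B,L;\mathbb Q)$. Area and Maslov class both vanish on Lagrangian spheres. Hence the area class is $a/2$ times the Maslov class. ∎

## 6 Examples

Theorem C follows from Theorem B and the next proposition. As in [2], the base diagram is a compact convex polygon in which each node lies on a cut along its eigenline. Each cut ends at a boundary point, which we call its *foot*.

**Proposition 6.1.** *A manifold $X$ as in Theorem C admits partial $B_{1pq}$-embeddings with $p$ arbitrarily large.*

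*Proof.* After nodal trades, the boundary is straight in the affine structure of the base, and every vertex of the polygon is a foot. Suppose an eigenline, with primitive direction $v$, runs from a node to the boundary without meeting another node. If the boundary there has primitive direction $v'$, call $p=|\det(v,v')|$ the *index* of this segment. A neighbourhood of the segment is a piece of the base of some $B_{1pq}$, so it yields a partial $B_{1pq}$-embedding. We show that indices are unbounded.

To *mutate* a cut, extend it to a chord, shorten the cuts crossing the chord by nodal slides, and flip the cut to the other end of the chord. One side of the chord is kept and the other undergoes an integral shear. The result is another convex diagram for $X$, and affine lengths along the boundary are unchanged [6, Section 8.4].

*Step 1: stretching an edge.* Put the polygon $\Delta_0$ above the horizontal axis, with an edge on that axis. Parametrize the boundary clockwise by affine length, starting at the right end of this edge.

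Given $\Delta_n$, let $u_n$ be the foot with the smallest positive parameter $s_n$. Among the cuts at $u_n$, mutate the one closest to the bottom edge, keeping the side that contains this edge. Call the result $\Delta_{n+1}$. Let $v_n$ be the upward primitive direction of the chord, and let $w_n$ be its other end, with parameter $t_n>s_n$.

There are finitely many nodes, so the bounded non-decreasing sequence $s_n$ is not eventually constant. Hence it stays below its limit $s_\infty$. A node whose foot reaches a parameter $\ge s_\infty$ is never mutated again. Discarding finitely many steps, we may therefore assume $s_n<t_n<s_\infty$ for all $n$. Then $t_n\to s_\infty$, so there are infinitely many *records*, meaning steps $n$ with $t_n>t_m$ for all $m<n$.

*Step 2: the record chords.* Step $m$ moves only boundary points with parameter in $(s_m,t_m)$. So for a record $n$, the point $w_n$ lies on a part of $\partial\Delta_0$ that has not moved. For all large records it lies in the interior of one edge $f$ of $\Delta_0$ and is not a foot of $\Delta_n$. Let $v_f$ be the primitive direction of $f$. The indices at the two ends of the chord are then
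$$|\det(v_n,(1,0))|\qquad\text{and}\qquad|\det(v_n,v_f)|.$$

Suppose these are bounded. If $f$ is not horizontal, only finitely many $v_n$ can occur. If $f$ is horizontal, the chords have constant positive height and bounded width, and again only finitely many $v_n$ can occur.

But for records $m<n$, the point $w_n$ lies strictly to the right of the line through $u_m$ and $w_m$, while $u_n$ lies on that line or to its left. So $v_n\ne v_m$, a contradiction. ∎

## References

1. J. Brendel, *Local exotic tori*, Trans. Amer. Math. Soc. 378 (2025), 4369–4411.
2. J. Brendel, J. Hauber, J. Schmitz, *Semi-local exotic Lagrangian tori in dimension four*, arXiv:2403.00408 (March 2024); Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3789.
3. Yu. Chekanov, *Lagrangian tori in a symplectic vector space and global symplectomorphisms*, Math. Z. 223 (1996), 547–559.
4. Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998), 213–226.
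5. Yu. Chekanov, F. Schlenk, *Lagrangian product tori in symplectic manifolds*, Comment. Math. Helv. 91 (2016), 445–475.
6. J. Evans, *Lectures on Lagrangian Torus Fibrations*, Cambridge University Press, 2023.
7. H. Hofer, E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.
8. D. McDuff, *Displacing Lagrangian toric fibers via probes*, in Low-dimensional and Symplectic Topology, Amer. Math. Soc., 2011; arXiv:0904.1686.
9. L. Polterovich, *Symplectic displacement energy for Lagrangian submanifolds*, Ergodic Theory Dynam. Systems 13 (1993), 357–367.
10. J. Schmitz, *Nodal tangles*, arXiv:2506.23754.
11. J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Birkhäuser, 1994.
12. M. Symington, *Four dimensions from two in symplectic topology*, in Topology and Geometry of Manifolds, Amer. Math. Soc., 2003; arXiv:math/0210033.
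13. R. Vianna, *Infinitely many exotic monotone Lagrangian tori in $\mathbb{CP}^2$*, J. Topol. 9 (2016), 535–551.
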